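\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta
\let\setminus=\smallsetminus

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[A short proof of the vertex degree condition for tight Hamiltonian cycles]
{A short proof of the minimum vertex degree condition for tight Hamiltonian
cycles in $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

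\begin{abstract}
We give a short elementary proof of the theorem of Reiher, R\"odl, Ruci\'nski,
Schacht, and Szemer\'edi that minimum vertex degree $(5/9+o(1))\binom n2$ forces a
tight Hamiltonian cycle in a $3$-uniform hypergraph on $n$ vertices. The only
results quoted without proof are Azuma's inequality and Erd\H os's theorem on
complete partite hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, a graph on $n\ge 3$ vertices is Hamiltonian as
soon as all its degrees are at least $n/2$. This note concerns the analogue of that
theorem for vertex degrees in $3$-uniform hypergraphs.

Let $H=(V,E)$ be such a hypergraph. Its \emph{minimum vertex degree} $\delta(H)$ is
the least number of edges through a vertex. For $x,y\in V$ we put
\[
	N(x,y)=\{z\in V\colon xyz\in E\}\qquad\text{and}\qquad d(x,y)=|N(x,y)|
\]
and call $d(x,y)$ the \emph{degree} of the pair $xy$. A \emph{tight walk} is a
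sequence $x_1\dots x_\ell$ of $\ell\ge2$ vertices, any three consecutive ones of
which form an edge. It leads from $(x_1,x_2)$ to $(x_{\ell-1},x_\ell)$, its
\emph{end-pairs}, and $x_3,\dots,x_{\ell-2}$ are its \emph{internal vertices}. A
\emph{tight path} is a tight walk without repeated vertices. A \emph{tight
Hamiltonian cycle} is a cyclic ordering of $V$ in which any three consecutive
vertices form an edge.

Degree conditions for such cycles were first studied by Katona and
Kierstead~\cite{KK}, and the asymptotically optimal condition on pair degrees is due
to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. For vertex degrees, the partial
results~\cite{RR,RRSS,CM} were followed by this theorem of Reiher, R\"odl,
Ruci\'nski, Schacht, and Szemer\'edi~\cite{R3SS}.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and let $n$ be sufficiently large in terms of $\alpha$. If a
$3$-uniform hypergraph $H$ on $n$ vertices satisfies
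$\delta(H)\ge\bigl(\frac59+\alpha\bigr)\frac{n^2}2$, then it has a tight Hamiltonian
cycle.
\end{theorem}

The constant $5/9$ cannot be lowered, as the triples meeting a fixed set of
$\lfloor n/3\rfloor-1$ vertices show (see~\cite[Example~1.2]{R3SS}).

Several proofs of Theorem~\ref{thm:main} are known. The original one extracts a
robustly connected subgraph from every link graph, counts connecting paths and
absorbers, and finds an almost spanning cycle by an augmentation argument. It was
extended to higher uniformities in~\cite{P4,PRRS}. Lang and Sanhueza-Matamala gave
two further proofs, also in greater generality. Both reduce the problem to finding an
aperiodic tight component with a perfect fractional matching. Finding this component
is quick, but the reduction is a substantial embedding theorem, which rests on
hypergraph regularity in~\cite{LS22} and on covers by interlocking blow-ups
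in~\cite{LS24}.

Our aim is a proof that is short even when everything it relies on is included. It
needs no regularity lemma, fractional matching, or general embedding theorem. It also
dispenses with the robust subgraphs, the counting of paths and absorbers, and the
augmentation argument of~\cite{R3SS}.

\subsection*{Organisation}
In Section~\ref{sec:plan} we describe the method, say which ideas are borrowed, and
derive Theorem~\ref{thm:main} from a Connecting Lemma and a Covering Lemma.
Section~\ref{sec:graphs} contains two lemmas on graphs. The Connecting Lemma is
proved in Section~\ref{sec:connect} and the Covering Lemma in
Section~\ref{sec:cover}.

\section{Building the Hamiltonian cycle}\label{sec:plan}

\subsection{The method}
We use the absorption method of~\cite{RRS}. Almost all vertices are covered by few
tight paths, these are joined through a small reservoir, and a path prepared in
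advance takes in what remains. The savings come from two observations, which we have
not found in the literature.

The first is that the cover can be built greedily. Cut the vertex set at random into
blocks of a large constant size $M$, and go through the blocks while keeping a
\emph{pool} of uncovered vertices. The link graph of a typical vertex has a path
through two thirds of the current block, and many vertices of the pool have the same
such path. Interleaving it with about $M/3$ of them gives a tight path. The remaining
third of the block takes their place in the pool, so the pool does not grow.

The second is that \emph{any} two disjoint pairs of degree at least $5n/9$ are joined
by a short tight path, which can moreover be chosen to absorb a prescribed vertex.
Thus pair degrees alone tell us which end-pairs to use, and one lemma serves for both
connecting and absorbing. To prove it we only have to find a tight \emph{walk} in a
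random sample of constant size, where ordinary connectivity suffices, and then blow
the sample up.

Several ingredients are due to others. From~\cite{R3SS} we take the passage from a
path common to many link graphs to a tight path, the use of the pigeonhole principle
to obtain such a path in a bounded set, and the two-step absorber together with the
averaging argument that locates it. The properties of largest components in
Lemma~\ref{lem:giant} are known, see~\cite{CM,R3SS,LS22}. Pairs of large degree were
used under stronger degree conditions in~\cite{RR,RRSS}. Blowing up random samples is
the technique of~\cite{Lang,LS24}, and Erd\H os's theorem yields absorbers
in~\cite{P4}. A path in which every reservoir vertex is optional appears
in~\cite{ABKP}. Whatever we need from these papers is proved below.

\subsection{Two standard tools}
The first tool is the theorem of Erd\H os~\cite{Erdos} that dense hypergraphs contain
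complete partite ones, in its partite form.

\begin{theorem}[Erd\H os]\label{thm:erdos}
Let $s,k\in\mathbb N$ and $\xi>0$. If $W$ is a sufficiently large finite set, then
every subset of $W^s$ of size at least $\xi|W|^s$ contains a product
$W_1\times\dots\times W_s$ of $k$-element sets. \qed
\end{theorem}

The second says that random subsets inherit densities. The \emph{density} of a
graph~$G$ is $\rho(G)=2e(G)/|V(G)|^2$.

\begin{lemma}\label{lem:sample}
Let $\tau>0$ and $s\ge 6/\tau$. Let $S$ be a uniformly random $s$-subset of a finite
set~$W$, let $X\subseteq W$, and let $G$ be a graph on $W$. Then each of the
inequalities
\[
	\frac{|X\cap S|}{s}\ge\frac{|X|}{|W|}-\tau
	\qquad\text{and}\qquad
	\rho(G[S])\ge\rho(G)-\tau
\]
fails with probability at most $\exp(-\tau^2s/32)$, even if we condition on $S$
containing a given vertex.
\end{lemma}

\begin{proof}
The left-hand sides have expectations at least $|X|/|W|$ and $\rho(G)-1/s$.
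Exchanging one element of $S$ changes them by at most $2/s$. Hence the conditioning
changes the expectations by at most $2/s$, and exposing the elements of $S$ one at a
time gives a martingale with at most $s$ steps, each of size at most $2/s$. By
Azuma's inequality (see~\cite[Section~2.4]{JLR}) such a martingale drops by $\tau/2$
with probability at most $\exp(-\tau^2s/32)$.
\end{proof}

In particular, if every $u\in W$ has its own set or graph, then the corresponding
inequality holds for all $u\in S$ with probability at least $1-s\exp(-\tau^2s/32)$.

\subsection{Proof of the theorem}
The \emph{link graph} $L_u$ of a vertex $u$ has vertex set $V$ and edge set
$\{ab\colon uab\in E\}$. Since $\alpha$ may be decreased, we can work in the
following situation. As usual, $a\gg b$ means that $b>0$ is small enough in terms
of~$a$ and the constants chosen before.

\begin{setup}\label{setup}
We have $0<\alpha\le 1/100$, and $H=(V,E)$ is a $3$-uniform hypergraph on~$n$
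vertices with $\rho(L_u)\ge 5/9+\alpha$ for all $u\in V$.
\end{setup}

\begin{dfn}
A pair $xy$ is \emph{heavy} if $d(x,y)\ge 5n/9$. A \emph{heavy path} is a tight path
whose end-pairs are both heavy. A nonempty set $W\subseteq V$ is \emph{rich} if
\[
	\rho(L_u[W])\ge\tfrac59+\tfrac\alpha2
	\qquad\text{and}\qquad
	|N(x,y)\cap W|\ge 0.54\,|W|
\]
for all $u\in V$ and all heavy pairs $xy$.
\end{dfn}

Every set of at least $(1-\alpha/4)n$ vertices is rich, because deleting $\alpha n/4$
vertices costs each link graph at most $\alpha n^2/4$ edges. Moreover, the set
$A_u=\{b\in V\colon ub\text{ is heavy}\}$ satisfies
$(\frac59+\alpha)n^2\le\sum_b d(u,b)\le\frac59n^2+\frac49n|A_u|$, whence
\begin{equation}\label{eq:Au}
	|A_u|\ge 2\alpha n\qquad\text{for all }u\in V.
\end{equation}

\begin{prop}[Connecting Lemma]\label{prop:connect}
Given Setup~\ref{setup}, there are $k\in\mathbb N$ and $\gamma>0$, depending only on
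$\alpha$, with the following property. Let $W$ be rich and $t\le\gamma|W|$. For each
$i\in[t]$ let $x_i,y_i,z_i,w_i,v_i$ be five distinct vertices outside $W$ such that
$x_iy_i$ and $z_iw_i$ are heavy. Then there are disjoint sets
$Y_1,\dots,Y_t\subseteq W$ of size at most $k$ such that, for all $i$, each of $Y_i$
and $Y_i\cup\{v_i\}$ is the set of internal vertices of a tight path from
$(x_i,y_i)$ to $(z_i,w_i)$.
\end{prop}

We refer to $v_i$ as the \emph{optional vertex} of the $i$-th connection.

\begin{prop}[Covering Lemma]\label{prop:cover}
Given Setup~\ref{setup}, let $\alpha,\eps\gg1/n$. Then every set $W\subseteq V$ with
$|W|\ge(1-\alpha/4)n$ contains a family of at most $\eps n$ disjoint heavy paths
covering all but at most $\eps n$ vertices of $W$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k$ and $\gamma$ from Proposition~\ref{prop:connect} and let
\[
	\alpha,\gamma,1/k\gg\theta\gg\eps\gg1/n\,.
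\]
By Lemma~\ref{lem:sample} with $\tau=\alpha/2$ and the union bound, there is a rich
set $R=\{v_1,\dots,v_m\}$ of size $m=\lfloor\theta n\rfloor$. Using~\eqref{eq:Au},
choose greedily $m+1+\lceil\eps n\rceil$ disjoint ordered heavy pairs outside~$R$.
Denote the first of them by $e_0,\dots,e_m$ and call the other $\lceil\eps n\rceil$
\emph{spare}.

The vertices outside $R$ and these pairs form a rich set. Apply
Proposition~\ref{prop:connect} in this set to connect $e_{i-1}$ to $e_i$ with
optional vertex $v_i$, for every $i\in[m]$. Leaving out all optional vertices, we
obtain a heavy path $P$ from $e_0$ to $e_m$ with the following property.
\begin{itemize}
\item[$(*)$] For every $R'\subseteq R$ there is a tight path from $e_0$ to $e_m$ with
vertex set $V(P)\cup R'$.
\end{itemize}

Together, $R$, $P$, and the spare pairs have fewer than $\alpha n/4$ vertices.
Proposition~\ref{prop:cover} covers the other vertices by at most $\eps n$ disjoint
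heavy paths, except for a set $X$ of size at most $\eps n$. Adding $P$ and the spare
pairs, viewed as paths on two vertices, we get $t$ disjoint heavy paths that
partition $V\setminus(R\cup X)$, where
\[
	|X|\le t\le 2\eps n+2\le\gamma|R|\,.
\]
Join these paths cyclically by applying Proposition~\ref{prop:connect} in $R$. Make
each vertex of $X$ the optional vertex of one of the $t$ connections and include it.
In the remaining connections choose any admissible optional vertex and leave it out.
The resulting tight cycle contains~$P$ and misses only a subset of $R$, so $(*)$
turns it into a Hamiltonian one.
\end{proof}

\section{Dense graphs}\label{sec:graphs}

We need two facts on graphs of density greater than $5/9$. The first is used for
connecting and the second for covering.

\begin{lemma}\label{lem:giant}
Let $G$ and $G'$ be graphs of density greater than $5/9$ on the same set of $s$
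vertices, and let $C$ and $C'$ be their components with the most vertices. Then
\begin{enumerate}[label=\rmlabel]
\item\label{it:big} $C$ has more than $2s/3$ vertices,
\item\label{it:odd} $C$ is not bipartite, and
\item\label{it:meet} $C$ and $C'$ have an edge in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|V(C)|=\lambda s$. Then $5/9<\rho(G)\le\min\{\lambda,\lambda^2+(1-\lambda)^2\}$,
which forces $\lambda>2/3$. If $C$ were bipartite, we would have
$\rho(G)\le\lambda^2/2+(1-\lambda)^2\le1/2$.

Suppose that~\ref{it:meet} fails. Let $X$ and $Y$ be the complements of $V(C)$ and
$V(C')$, where by symmetry $|X|\ge|Y|$. A common edge of $G$ and $G'$ that is not
inside $X$ belongs to $C$, hence not to $C'$, and so it lies inside $Y\setminus X$.
Neither graph has an edge between $X\setminus Y$ and $Y\setminus X$. Counting the
edges in the union and in the intersection of the two graphs gives
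\[
	e(G)+e(G')\le\frac{s^2}2-|X\setminus Y|\,|Y\setminus X|
	+\frac{|X|^2}2+\frac{|Y\setminus X|^2}2
	\le\frac{s^2+|X|^2}2<\frac59s^2\,,
\]
a contradiction.
\end{proof}

The next proof shows that a longest cycle covers two thirds of the graph and almost
all vertices of large degree. The first of these facts is an asymptotic case of a
theorem of Woodall~\cite{Woodall}, and the argument with successors is
classical~\cite{CE}.

\begin{lemma}\label{lem:long}
Let $1/100\ge\alpha\gg1/M$. Let $G$ be a graph on $M$ vertices with
$\rho(G)\ge5/9+\alpha/4$, and let $A$ be a set of at least $\alpha M$ vertices of
degree at least $0.53M$. Then $G$ has a path on at least $2M/3$ vertices with both
ends in $A$.
\end{lemma}

\begin{proof}
Put $\mu=\alpha/40$. Let $C$ be a longest cycle, with a fixed orientation, let $c$ be
its length, and let $O=V(G)\setminus V(C)$. A subgraph of minimum degree at least $c$
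would contain a longer cycle. So we can delete vertices of degree less than $c$ one
by one until $c$ vertices remain. Thus $2e(G)\le c^2+2c(M-c)=M^2-(M-c)^2$, and
therefore $c>M/3$.

Let $Z$ consist of the vertices in $O$ with at least $\mu M$ neighbours on $C$ and at
least $\mu M$ neighbours in $O$. We claim that $|Z|<\mu M$. Otherwise
Theorem~\ref{thm:erdos} with $s=2$ yields vertices $z_1,\dots,z_h\in Z$ with $h$
common neighbours in $O$, where $h=\lfloor1/\mu\rfloor+1$. Any two of them are joined
in $G[O]$ by a path on $2h-1$ vertices. For each $i$ rotate the set of neighbours
of~$z_i$ on~$C$ by $i$ steps. Since $h\mu>1$, two of the rotated sets intersect.
Hence, for some $i<j$, the vertices $z_i$ and $z_j$ have neighbours on $C$ that are
$j-i<h$ steps apart. Replacing the short arc between these neighbours by the path
through $O$ lengthens $C$, which proves the claim.

Split $O\setminus Z$ into a set $T$ of vertices with fewer than $\mu M$ neighbours in
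$O$ and a set $D$ of vertices with fewer than $\mu M$ neighbours on $C$. With at most
$2\mu M^2$ exceptions, every edge lies inside $V(C)$, between $V(C)$ and $T$, or
inside $D$. Let $a$ be the largest number of neighbours on $C$ of a vertex in $O$,
with $a=0$ if $O$ is empty. As $C$ cannot be extended through that vertex, no two of
these $a$ neighbours are consecutive on $C$, and their successors form an independent
set. So $a\le c/2$ and
\[
	2e(G)-4\mu M^2\le(c^2-a^2)+2a|T|+|D|^2\le c^2+|T|^2+|D|^2\le c^2+(M-c)^2\,.
\]
The left-hand side is at least $(5/9+6\mu)M^2$. Together with $c>M/3$ this gives
$c>(2/3+\mu)M$.

All vertices in $T\cup D$ now have degree at most $(1/2+\mu)M<0.53M$. Hence
$A\cap O\subseteq Z$, and at least $\mu M$ vertices of $A$ lie on $C$. Two of them
are at most $1/\mu$ steps apart, and the longer arc between them is the desired path.
\end{proof}

\section{Connecting heavy pairs}\label{sec:connect}

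We first prove the Connecting Lemma for walks, so that vertices may be reused freely.

\begin{lemma}\label{lem:walk}
Let $S$ be a set of $s$ vertices of a $3$-uniform hypergraph $H$, and let $x,y,z,w,v$
be distinct vertices outside $S$. Suppose that
\begin{enumerate}[label=\alabel]
\item\label{it:a} $\rho(L_u[S])>5/9$ for all $u\in S\cup\{y,z,v\}$, and
\item\label{it:b} each of $N(x,y)$ and $N(z,w)$ contains at least $0.53s$ vertices
of $S$.
\end{enumerate}
Then there are a vertex $r\in S$ and sequences $Q_1$, $Q_2$, $Q_3$, each with at most
$s^2$ entries, all from~$S$, such that
\begin{equation}\label{eq:walks}
	xy\,Q_1\,r\,Q_2\,Q_3\,zw
	\qquad\text{and}\qquad
	xy\,Q_1\,v\,Q_2\,r\,Q_3\,zw
\end{equation}
are tight walks.
\end{lemma}

\begin{proof}
For $u\in S\cup\{v\}$ let $C_u$ be the largest component of $L_u[S]$. Call a pair
\emph{main} if it is contained in an edge $uab$ with $u\in S$ and $ab\in E(C_u)$.

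\smallskip
\emph{First step: from every ordered main pair to every other one there is a tight
walk in~$H[S]$.}
Let $u\in S$ and $ab,cd\in E(C_u)$. Since $C_u$ is connected and not bipartite, it
contains a walk $ab\,a_1b_1\dots cd$ with an even number of vertices. Then
$ab\,u\,a_1b_1\,u\dots u\,cd$ is a tight walk from $(a,b)$ to $(c,d)$. By
Lemma~\ref{lem:giant}\,\ref{it:meet} we can concatenate two such walks to get from
$(a,b)$ to $(c,d)$ whenever $ab\in E(C_u)$ and $cd\in E(C_{u'})$ with $u,u'\in S$.
Finally, every ordered pair in the edge $uab$ occurs in one of the periodic tight
walks $abuabu\dots$ and $baubau\dots$, which lead from it to $(a,b)$ or $(b,a)$ and
back.

\smallskip
\emph{Second step: there are main pairs $x'y'$ and $z'w'$ such that $xyx'y'$ and
$z'w'zw$ are tight walks.}
Each $u\in S$ forms a main pair with every vertex of $C_u$. So more than $2s^2/3$ of
the ordered pairs in $S^2$ are main, and by~\ref{it:a} more than $2s^2/9$ of these
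are edges of $L_y$. By~\ref{it:b} at most $(0.47s)^2<2s^2/9$ ordered pairs avoid
$N(x,y)$. Hence some main pair $x'y'$ is an edge of~$L_y$ with $x'\in N(x,y)$, as
required. The pair $z'w'$ is found symmetrically, using~$L_z$.

\smallskip
\emph{Third step: there are $p',p,r,q,q'\in S$ such that $p'pqq'$ and $p'prqq'$ are
tight walks and the pairs $p'p$ and $qq'$ are main.}
Here we follow~\cite[Section~6]{R3SS}. Write $d_S$ for pair degrees in $H[S]$. When
\[
	\frac1{d_S(p,q)}+\frac1{d_S(p,r)}+\frac1{d_S(q,r)}
\]
is summed over all edges $pqr$ of $H[S]$, each pair contributes at most $1$, so the
total is less than~$s^2/2$. By~\ref{it:a} there are more than $5s^3/54$ edges. Thus
for some edge $pqr$ the expression is less than $5.4/s$. Label this edge so that
$d=d_S(p,q)$ is the largest of its three pair degrees, and let $d'$ be either of the
other two. The Cauchy--Schwarz inequality gives
\[
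	(d+d')\cdot\frac{5.4}s>(d+d')\Bigl(\frac2d+\frac1{d'}\Bigr)
	\ge(\sqrt2+1)^2>5.4\,,
\]
that is, $d+d'>s$. So $S$ contains vertices $p'\in N(p,q)\cap N(p,r)$ and
$q'\in N(p,q)\cap N(q,r)$, and these give the two tight walks. Moreover, $q$ has
degree $d>s/2$ in $L_p[S]$, so it lies in~$C_p$. Thus $qp',qq'\in E(C_p)$, and the
edges $pqp'$ and $pqq'$ show that $p'p$ and $qq'$ are main.

\smallskip
To finish, take a common edge $ab$ of $C_r$ and $C_v$, which exists by
Lemma~\ref{lem:giant}\,\ref{it:meet}. The pair $ab$ is main, and both $abrab$ and
$abvab$ are tight walks. By the first step we can choose shortest tight walks
in~$H[S]$
\[
	Q_1\text{ from }(x',y')\text{ to }(a,b),\quad
	Q_2\text{ from }(a,b)\text{ to }(p',p),\quad
	Q_3\text{ from }(q,q')\text{ to }(z',w').
\]
None of them repeats an ordered pair of consecutive vertices, so each has at most
$s^2$ entries. By construction both sequences in~\eqref{eq:walks} are tight walks.
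\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connect}]
Let $\alpha\gg1/s\gg\gamma$ and $k=3s^2+1$. We may assume $t\ge1$, so that
$|W|\ge1/\gamma$ is large in terms of $s$. We choose the sets $Y_i$ one after the
other. Consider step~$i$, drop the index from $x_i,y_i,z_i,w_i,v_i$, and let
$W'=W\setminus(Y_1\cup\dots\cup Y_{i-1})$. At most $k\gamma|W|\le\alpha|W|/8$
vertices have been removed. Hence all link graphs have density at least
$5/9+\alpha/4$ on~$W'$, and each of $N(x,y)$ and $N(z,w)$ has at least
$(0.54-\alpha/8)|W'|$ vertices in $W'$.

By Lemma~\ref{lem:sample} with $\tau=\alpha/8$, a random $s$-subset of $W'$
satisfies~\ref{it:a} and~\ref{it:b} with probability at least
$1-(s+5)\exp(-\tau^2s/32)\ge1/2$. So at least $|W'|^s/3$ tuples $(u_1,\dots,u_s)$
enumerate such a set. The \emph{type} of one of these tuples records which triples of
positions in $(u_1,\dots,u_s,x,y,z,w,v)$ carry an edge of $H$. The number of types is
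bounded in terms of~$s$. By Theorem~\ref{thm:erdos} the tuples of the most frequent
type include a product $W_1\times\dots\times W_s$ of $k$-subsets of $W'$. These sets
are disjoint, because no tuple has a repeated entry.

Fix $(u_1,\dots,u_s)$ in this product and apply Lemma~\ref{lem:walk} to
$S=\{u_1,\dots,u_s\}$. Replace the at most $k$ entries of $Q_1rQ_2Q_3$ by distinct
vertices, taking a vertex of $W_j$ for each occurrence of~$u_j$. Use these
replacements in both walks in~\eqref{eq:walks}. Since all tuples in the product have
the same type, consecutive triples remain edges. We obtain two tight paths from
$(x,y)$ to $(z,w)$, and we let $Y_i$ be the set of internal vertices of the first.
\end{proof}

\section{Almost spanning path cover}\label{sec:cover}

It remains to carry out the greedy procedure described in Section~\ref{sec:plan}.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
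Put $\eta=\eps/3$ and choose an integer $M$ with $\alpha,\eta\gg1/M\gg1/n$. Say that
an $M$-set $B\subseteq W$ \emph{suits} a vertex $u\in V$ if $L_u[B]$ contains a path
on at least $2M/3$ vertices with both ends in $A_u$.

Fix $u$ and choose $B$ at random. The set $W$ is rich, and
$|A_u\cap W|\ge7\alpha|W|/4$ by~\eqref{eq:Au}. Apply Lemma~\ref{lem:sample} with
$\tau=\alpha/4$. With probability at least $1-(M+2)\exp(-\tau^2M/32)\ge1-\eta^2$, the
graph $L_u[B]$ and the set $A_u\cap B$ satisfy the assumptions of
Lemma~\ref{lem:long}, and then $B$ suits~$u$.

By averaging, we can therefore split $W$ into \emph{blocks} of size $M$ and a
remainder of size less than~$M$ so that there are at most $\eta^2n^2/M$ pairs $(u,B)$
in which the block $B$ does not suit the vertex~$u$. Call a block \emph{good} if it
suits all but at most $\eta n$ vertices. At most $\eta n/M$ blocks are not good.

Initially the pool $U$ consists of the at most $\eta n+M$ vertices of $W$ that lie in
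no good block. We process the good blocks one by one. At all times the pool, the
paths built so far, and the unprocessed good blocks will partition $W$. Let $B$ be
the next block.

If $|U|<2\eta n$, we simply add $B$ to the pool.

Otherwise $B$ suits at least $\eta n$ vertices of the pool. The number of possible
paths in $B$ depends only on $M$. Hence there are distinct vertices
$u_1,\dots,u_M\in U$ for which the same path $b_1\dots b_\ell$, with $\ell\ge2M/3$,
shows that $B$ suits them. Put $j=\lfloor\ell/2\rfloor+1$ and consider the sequence
\[
	u_1\,b_1b_2\,u_2\,b_3b_4\,u_3\dots,
\]
which ends with $b_\ell u_j$ if $\ell$ is even and with $u_jb_\ell$ if $\ell$ is odd.
Any three consecutive entries consist of some $u_i$ and an edge of $b_1\dots b_\ell$,
so this is a tight path. It is heavy, since $b_1\in A_{u_1}$ and $b_\ell\in A_{u_j}$.
We add it to our family, remove $u_1,\dots,u_j$ from the pool, and put the $M-\ell$
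unused vertices of $B$ into the pool. As $M-\ell\le\ell/2<j$, the pool does not grow.

Thus $|U|\le2\eta n+M\le\eps n$ holds throughout. In the end we have at most
$n/M\le\eps n$ disjoint heavy paths, and they cover $W\setminus U$.
\end{proof}

\end{document}
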